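\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\theoremstyle{remark}
\newtheorem{nx}{\bf Remark}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\fn}{\mathfrak n}
\numberwithin{equation}{section}

\begin{document}
\title[Meromorphic normality without multiplicities]{Meromorphically normal families for moving hypersurfaces without counting multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a family of meromorphic mappings from a domain in $\C^n$ into $\P^N(\C)$ is meromorphically normal as soon as the preimages of $2N+1$ moving hypersurfaces, taken as sets, have locally bounded area. The hypersurfaces may depend on the mapping. Their coefficients are locally bounded, and uniform general position is required at one point only. This removes the counting of multiplicities from the criteria of Fujimoto and of Dethloff--Thai--Trang. The number $2N+1$ is optimal. We also treat subgeneral position, exceptional sets, and the deletion of components of high multiplicity.
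\end{abstract}
\maketitle

\section{Introduction.}

By Montel's theorem, the meromorphic functions on a plane domain which omit three given values form a normal family. If the values are taken a bounded number of times, uniform convergence may fail at isolated points. Fujimoto \cite{Fu} introduced meromorphic normality, a notion which allows for this and makes sense in all dimensions, and proved the following criterion. Definitions are collected in Section 2; \emph{area} always means $2(n-1)$-dimensional area.

\medskip\noindent
{\bf Theorem A} (\cite[Theorem 4.3]{Fu}). {\it Let $\cF$ be a family of meromorphic mappings of a domain $D\subset\C^n$ into $\P^N(\C)$, and let $H_1,\dots,H_{2N+1}$ be hyperplanes in general position, none of which contains the image of a member of $\cF$. If the areas of the $f^{-1}(H_j)$, counting multiplicities, are uniformly bounded on compact sets, then $\cF$ is meromorphically normal.}
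\medskip

Tu \cite{Tu}, Mai--Thai--Trang \cite{MTT}, Tu--Li \cite{TL} and Quang--Tan \cite{QT} extended this criterion, in particular to hypersurfaces and to moving targets. Dethloff, Thai and Trang then allowed the moving hypersurfaces to depend on the mapping.

\medskip\noindent
{\bf Theorem B} (\cite[Theorem 1.1]{DTT}). {\it Let $\cF$ be a family of meromorphic mappings of $D$ into $\P^N(\C)$, and let $q\ge 2N+1$. To each $f\in\cF$ attach moving hypersurfaces $H_j(f)$, defined by forms $Q_j(f)$, $1\le j\le q$. Then $\cF$ is meromorphically normal provided that:

i) The coefficients of the $Q_j(f)$ are uniformly bounded on compact sets, and each sequence $\{f_p\}\subset\cF$ admits a point $z\in D$ with
$$\inf_p D\big(Q_1(f_p),\dots,Q_q(f_p)\big)(z)>0.$$

ii) For $j\le N+1$ we have $f(D)\not\subset H_j(f)$, and the areas of $f^{-1}(H_j(f))$, counting multiplicities, are uniformly bounded on compact subsets of $D$.

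iii) For $j\ge N+2$ the areas of $f^{-1}(H_j(f))$, ignoring multiplicities, are uniformly bounded on compact subsets of $D-S$, where $S$ is a closed set of $(2n-1)$-dimensional Hausdorff measure zero.}
\medskip

Multiplicities are still counted here for $N+1$ of the targets. They are also counted in the criterion of Ivashkovich--Neji \cite{IN} for the stronger property of weak normality. The closest result we know in which only supports occur is due to Datt \cite[Theorem 1.3]{Da}. It concerns non-moving hyperplanes, and assumes that their preimages under $f$ lie in their preimages under a member of an auxiliary normal family, no limit of which maps into a limit hyperplane. This forces the supports to have locally bounded area.

One is led to ask: {\it is a bound for the areas of the supports sufficient by itself, in the full generality of Theorem B?} Our main result says that it is.

\begin{thr}\label{T1}
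Let $\cF$ be a family of meromorphic mappings of a domain $D\subset\C^n$ into $\P^N(\C)$, and let $q\ge2N+1$. To each $f\in\cF$ attach moving hypersurfaces $H_1(f),\dots,H_q(f)$ satisfying condition i) of Theorem B. Suppose that for every compact $K\subset D$ the areas of
$$f^{-1}(H_j(f))\cap K\qquad(1\le j\le q,\ f\in\cF),$$
all taken ignoring multiplicities, are bounded. Then $\cF$ is meromorphically normal on $D$.
\end{thr}

We shall prove a statement which contains both Theorem \ref{T1} and Theorem B. Let $X\subset\P^N(\C)$ be a nonempty projective algebraic set, let $t\ge1$, and let $q\ge2t+1$. The function $\delta_f$ defined in subsection 2.2 measures how far any $t+1$ of the $H_j(f)$ are from meeting on $X$. We say that \emph{condition} (C) holds on an open set $U$ if one can select $t+1$ indices $j$ for each $f$ so that the areas of the selected $f^{-1}(H_j(f))$, counting multiplicities, are uniformly bounded on compact subsets of $U$.

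\begin{thr}\label{T2}
Let $\cF$ be a family of meromorphic mappings of $D$ into $X$, and let $S\subset D$ be closed, possibly empty. To each $f\in\cF$ attach $q\ge 2t+1$ moving hypersurfaces $H_j(f)$ such that:

i) The defining forms have degrees at most $d_0$, their coefficients are uniformly bounded on compact sets, and each sequence $\{f_p\}\subset\cF$ admits a point $z\in D$ with $\inf_p\delta_{f_p}(z)>0$.

ii) The areas of the $f^{-1}(H_j(f))$, $1\le j\le q$, ignoring multiplicities, are uniformly bounded on compact subsets of $D-S$.

iii) Every point of $S$ is the centre of an analytic disc whose boundary misses $S$ and which lies in a ball $U\subset D$ on which {\rm(C)} holds.

Then $\cF$ is meromorphically normal on $D$.
\end{thr}

A closed set of $(2n-1)$-dimensional measure zero admits arbitrarily small discs with boundary off the set, centred at any point \cite[Lemma 2.1]{DTT}. So Theorem B is included, and its condition ii) is needed only near $S$.

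Components of high multiplicity are discarded in \cite[Theorems 1.3--1.5]{DTT}, under the assumption that the hypersurfaces belong to a linear system spanned by $N+1$ forms. Thin and Chen \cite{TC} treat ramification without this assumption, using a number of targets which grows with the degree. Our last theorem needs only $2t+1$ arbitrary hypersurfaces, at the price of a large threshold.

\begin{thr}\label{T3}
There is an integer $m$, depending only on $X$, $q$ and $d_0$, with the following property. Suppose that every $a\in D-S$ either satisfies $\inf_{f\in\cF}\delta_f(a)>0$ or has a neighbourhood on which {\rm(C)} holds. Then Theorem \ref{T2} remains true when ii) is required only for the components of $f^{-1}(H_j(f))$ of multiplicity less than $m$.
\end{thr}

We do not know whether the additional assumption in Theorem \ref{T3} can be dropped.

\begin{nx}\label{R1}
Take hyperplanes $H_1,\dots,H_{2N+1}$ in general position. Let the vectors $P$ and $P'$ represent the points $H_1\cap\dots\cap H_N$ and $H_{N+1}\cap\dots\cap H_{2N}$, and put $f_p(z)=[P+(pz)^pP']$ on the unit disc. Then $f_p$ meets $H_1,\dots,H_N$ only at $0$ and omits $H_{N+1},\dots,H_{2N}$. It meets $H_{2N+1}$ at $p$ points which tend to $0$, although $f_p\to[P']\notin H_{2N+1}$ away from $0$. By Hurwitz's theorem no subsequence converges meromorphically. Thus $2N$ targets do not suffice in Theorem \ref{T1}. Taking $S=\{0\}$, we also see that $t$ selected indices do not suffice in condition iii) of Theorem \ref{T2}.
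\end{nx}

We close the introduction with a description of the method. As in \cite{Fu,DTT}, we first obtain convergence outside an analytic set. To cross this set one needs a divisor of bounded area counting multiplicities, and our task is to produce one. Where the hypersurfaces stay in general position, a comparison with the Poincar\'e metric of a punctured disc does this (Lemma \ref{area}). That comparison was used for fixed divisors with hyperbolically embedded complement by Pacienza--Rousseau \cite{PR} and Brotbek--Brunebarbe \cite[Section 6]{BB}. It gives no uniform constant at the points where general position is lost, and these points are the main difficulty.

They are handled by Lemma \ref{key}, the principal new step. We group the zeros into nested clusters. At the scale of each cluster we show that the algebraic relations among the $Q_j(f)$ split, up to negligible errors, according to the numbers of zeros of their terms. The use of such relations follows Noguchi--Winkelmann \cite{NW}. Splitting a vanishing sum by differentiation is Borel's idea; see \cite{BM} for function fields. The observation that two majorities among $2t+1$ indices must meet is the one used by Eremenko \cite{E}, and the errors are discarded by means of Robinson's asymptotic field \cite{LR}.

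\section{Basic notions.}

\subsection{Meromorphic convergence.}
An \emph{admissible representation} of a meromorphic mapping $f$ into $\P^N(\C)$ is a holomorphic lift $\tilde f$ to $\C^{N+1}$ whose zero set has codimension at least two. This zero set is the indeterminacy set of $f$. Admissible representations exist on balls and polydiscs, and are unique up to a zero-free factor.

A sequence $\{f_p\}$ \emph{converges meromorphically} if, near each point, suitable admissible representations converge locally uniformly to a holomorphic map which is not identically zero. The local limits then represent one meromorphic mapping. A family is \emph{meromorphically normal} if each sequence in it has such a subsequence.

\subsection{Moving hypersurfaces.}
A \emph{moving hypersurface} $H$ is given by a nonzero form $Q$ in $\omega_0,\dots,\omega_N$, of positive degree, with coefficients holomorphic on $D$. We write $Q(f)$ for the function $z\mapsto Q(z)(\tilde f(z))$, and $f^{-1}(H)$ for its divisor. The area of a divisor \emph{ignoring multiplicities} is the area of its support. In Theorems \ref{T1}--\ref{T3} we allow $Q(f)\equiv0$, and then take $f^{-1}(H)$ to be the zero divisor. This convention only weakens the hypotheses.

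Throughout, $I$ denotes a subset of $\{1,\dots,q\}$ with $t+1$ elements, and a \emph{pair} $(I,l)$ consists of such a set and an index $l\notin I$. Let $\hat X\subset\C^{N+1}$ be the cone over $X$. For forms with constant coefficients put
$$\delta(Q_1,\dots,Q_q)=\min_I\ \min_{\omega\in\hat X,\ \|\omega\|=1}\ \sum_{j\in I}|Q_j(\omega)|^2 ,$$
and let $\delta_f(z)=\delta\big(Q_1(f)(z),\dots,Q_q(f)(z)\big)$. The quantity $D(Q_1,\dots,Q_q)$ of Theorem B is obtained for $X=\P^N(\C)$ and $t=N$ by replacing $\min_I$ with $\prod_I$.

For a fixed degree $d$, let $\cP$ be the vector space of $q$-tuples of forms of degree $d$ with constant coefficients. Let $\cG\subset\cP$ be the open set where $\delta>0$.

\subsection{Other notations.}
The unit disc is denoted by $\Delta$. An \emph{analytic disc} is a continuous map $\psi:\overline\Delta\to\C^n$ which is holomorphic on $\Delta$. Its centre is $\psi(0)$ and its boundary is $\psi(\partial\Delta)$. Derivatives of maps into $\P^N(\C)$ are measured in the Fubini--Study metric. We write $u^\alpha=u_1^{\alpha_1}\cdots u_q^{\alpha_q}$.

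A set of at least $q-t$ indices is called a \emph{majority}. Since $q\ge2t+1$, any two majorities intersect.

\section{Lemmas.}

The first two lemmas are known.

\begin{lem}[{\cite[Theorems 2.24 and 3.6]{St}}]\label{stoll}
Consider a sequence of non-negative divisors on an open set $W\subset\C^n$ whose areas, counting multiplicities, are bounded on compact sets. Then a subsequence converges: on a connected neighbourhood of each point, its members are the divisors of holomorphic functions $h_p$ tending locally uniformly to some $h\not\equiv0$. If $W$ is a ball, such functions exist on every smaller concentric ball.
\end{lem}

\begin{lem}[H. Cartan]\label{cartan}
a) {\rm(\cite[Chapter I, Theorem 11]{Le})} Given $T,\eta>0$, there is $C$ with the following property. If $g$ is holomorphic on $|\zeta|\le6T$, $g(0)=1$ and $|g|\le L$, then $|g|\ge L^{-C}$ on $|\zeta|\le T$ outside discs whose radii have sum at most $\eta$.

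b) {\rm(\cite{Ca})} Let $s\ge2$, let $g:\C\to\P^{s-1}(\C)$ be linearly nondegenerate, and let $L_0,\dots,L_s$ be hyperplanes in general position. Then, for $r$ outside a set of finite measure,
$$T_g(r)\le(s-1)\sum_{i=0}^s\overline N\big(r,g^{-1}(L_i)\big)+o(T_g(r)),$$
where $T_g$ is the characteristic function and $\overline N$ counts points without multiplicity.
\end{lem}

\begin{lem}\label{rel}
There are positive integers $k,e$, depending only on $X,t,q,d$, with the following property. For every $Q^0\in\cG$ and every $I$ there is a polynomial $R_I$ on $\cP$ with $R_I(Q^0)\ne0$ such that, for all $Q\in\cP$, $\omega\in\hat X$ and $u_j=Q_j(\omega)$,
\begin{equation}\label{null}
R_I(Q)\,\omega_i^{kd}=\sum_{j\in I}P_{ij}(Q,\omega)\,u_j\qquad(0\le i\le N)
\end{equation}
with polynomials $P_{ij}$. Moreover, each pair $(I,l)$ gives a relation
\begin{equation}\label{dep}
\sum_\alpha a_\alpha u^\alpha=0,\qquad |\alpha|=e,\quad \alpha_j=0\ \text{ for } j\notin I\cup\{l\},
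\end{equation}
where the $a_\alpha$ are polynomials in $Q$ and the coefficient of $u_l^e$ is $R_I(Q)^e$.
\end{lem}

\begin{proof}
Let $\bigoplus\Gamma_\nu$ be the homogeneous coordinate ring of $X$. For $k\ge2$, let $\cG_k$ be the set of $Q\in\cP$ for which all the linear maps
$$(\Gamma_{(k-1)d})^I\to\Gamma_{kd},\qquad (P_j)\mapsto\sum_{j\in I}P_jQ_j,$$
are surjective. The sets $\cG_k$ are Zariski open and increase with $k$, so they are eventually constant. By the Nullstellensatz they cover $\cG$. Fix $k$ with $\cG\subset\cG_k$, and let $R_I$ be a maximal minor of the above map which is nonzero at $Q^0$. By Cramer's rule, for $F\in\Gamma_{kd}$ we have $R_IF=\sum_{j\in I}P_jQ_j$, where the $P_j$ are linear in $F$ and polynomial in $Q$. The choice $F=\omega_i^{kd}$ gives \eqref{null}.

Let $b=(b_1,\dots,b_e)$ be a basis of $\Gamma_{(k-1)d}$. The choices $F=Q_lb_\nu$ give $e\times e$ matrices $B_j(Q)$, with polynomial entries, such that
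$$\Big(R_I(Q)u_l\,\mathrm{Id}-\sum_{j\in I}u_jB_j(Q)\Big)b(\omega)=0 .$$
Since $b(\omega)\ne0$ for $\omega\in\hat X-\{0\}$, the determinant of this matrix vanishes. This is \eqref{dep}.
\end{proof}

\begin{lem}\label{maj}
Let $\emptyset\ne J\subset\{1,\dots,q\}$, let $x_j$ $(j\in J)$ be real numbers, and let $\eta\ge0$. Suppose that for each pair $(I,l)$ with $l\in J$ there are non-negative integers $\alpha_j$ $(j\in I\cap J)$, not all zero, with
$$\Big|\sum_{j\in I\cap J}\alpha_j(x_l-x_j)\Big|\le\eta .$$
Then $J$ is a majority and $\max x_j-\min x_j\le2\eta$.
\end{lem}

\begin{proof}
Choose $l$ with $x_l$ maximal, and put $J_+=\{j\in J:x_j\ge x_l-\eta\}$. If $J_+$ were not a majority, some $I$ would be disjoint from it, and the sum belonging to $(I,l)$ would exceed $\eta$. So $J_+$ is a majority. Likewise $\{j\in J:x_j\le\min x_i+\eta\}$ is a majority. These two sets intersect.
\end{proof}

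The next lemma fixes the integer $m$. The case in which all the hypersurfaces are omitted is contained in \cite{E} and \cite{NW}.

\begin{lem}\label{picard}
Put $m=2^{q+3}q^2(e+1)^{2q}$. Let $Q\in\cG$, and let $g:\C\to X$ be holomorphic. If each $Q_j(g)$ either vanishes identically or has only zeros of multiplicity at least $m$, then $g$ is constant.
\end{lem}

\begin{proof}
Suppose that $g$ is not constant. Put $u_j=Q_j(g)$, $T=T_g$ and $J=\{j:u_j\not\equiv0\}\ne\emptyset$. By the first main theorem, the distinct zeros of $\prod_{j\in J}u_j$ have counting function at most $qdT/m+O(1)$.

Apply Lemma \ref{rel} with $Q^0=Q$. For a pair $(I,l)$ with $l\in J$, relation \eqref{dep} expresses $u_l^e$ through the other monomials. Take a shortest such expression,
$$u_l^e=c_1u^{\alpha^1}+\dots+c_su^{\alpha^s}.$$
Its terms are linearly independent, and $s\le(e+1)^q$. Put $\varphi_{I,l}=u_l^e/u^{\alpha^1}$. If $s=1$, this function is constant. Otherwise apply Lemma \ref{cartan} b) to $(c_1u^{\alpha^1}:\dots:c_su^{\alpha^s})$, with the coordinate hyperplanes and the hyperplane on which the coordinates have sum zero. In both cases, outside a set of finite measure,
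\begin{equation}\label{phi}
T(r,\varphi_{I,l})\le(e+1)^{2q}\,qd\,T(r)/m+o(T(r)).
\end{equation}

We have $\varphi_{I,l}=\prod_{j\in I\cap J}(u_l/u_j)^{\alpha^1_j}$, with exponents not all zero. Apply Lemma \ref{maj} to the numbers $\log|u_j(z)|$, away from the zeros, and to the numbers $\ord_zu_j$, whose minimum is $0$. For a fixed $i\in J$ we obtain
$$\log\max_j|u_j|-\log|u_i|\le2\sum_{(I,l)}\big|\log|\varphi_{I,l}|\big|,\qquad
\ord_zu_i\le2\sum_{(I,l)}|\ord_z\varphi_{I,l}| .$$
Since $\max_j|u_j|$ is comparable to $\|\tilde g\|^d$, Jensen's formula gives
$$dT(r)\le4\sum_{(I,l)}T(r,\varphi_{I,l})+O(1).$$
There are at most $q2^q$ pairs. So \eqref{phi} yields $T\le T/2+o(T)$, a contradiction.
\end{proof}

Given a mapping $g$ into $X$ and a holomorphic map $Q$ into $\cP$, we call $(g,Q)$ \emph{ramified} on an open set if each $Q_j(g)$ either vanishes identically there or has only zeros of order at least $m$ there. Functions without zeros satisfy this condition.

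\begin{lem}\label{schwarz}
Let $\mathcal K\subset\cG$ be compact.

a) There is $C$ such that $\|g'(0)\|\le C$ whenever $g:\Delta\to X$ and $Q:\Delta\to\mathcal K$ are holomorphic and $(g,Q)$ is ramified.

b) Let $U\subset\C^n$ be a ball. The meromorphic mappings $f:U\to X$ such that $(f,Q)$ is ramified for some holomorphic $Q:U\to\mathcal K$ are holomorphic, and they form a normal family.
\end{lem}

\begin{proof}
a) Otherwise Zalcman's lemma (see \cite[Lemma 3.9]{DTT}) gives ramified $(g_p,Q^{(p)})$, points $z_p$ in a compact subset of $\Delta$ and radii $r_p\to0$ such that $g_p(z_p+r_p\zeta)$ tends to a nonconstant entire curve $g$. Along a subsequence, $Q^{(p)}(z_p+r_p\zeta)$ tends to a constant $Q\in\mathcal K$. By Hurwitz's theorem $(g,Q)$ is ramified, contrary to Lemma \ref{picard}.

b) Let $z$ be a point where $f$ is holomorphic. Almost every complex line through $z$ misses the indeterminacy set, and the restriction of $(f,Q)$ to such a line is ramified. By a), $\|df(z)\|\le C/\operatorname{dist}(z,\partial U)$. Hence $f$ extends continuously, and so holomorphically, across its indeterminacy set. Normality follows from Ascoli's theorem.
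\end{proof}

The following extension lemma is a variant of \cite[Proposition 3.5]{Fu} and \cite[Lemma 3.7]{DTT}; compare the pseudoconvexity results in \cite{IN}.

\begin{lem}\label{ext}
Let $U$ be a ball or a polydisc, $\psi$ an analytic disc in $U$, and $V\subset U$ a connected open neighbourhood of its boundary. Let $f_p$ be meromorphic mappings of $U$ into $\P^N(\C)$ which converge meromorphically on $V$ to $f$. Let $F^{(p)}$ be moving forms of degree $\kappa\ge1$ which converge locally uniformly on $U$ to $F$, with $F(f)\not\equiv0$. Suppose that $F^{(p)}(f_p)$ has the same divisor as a holomorphic function $h_p$, and that $h_p\to h\not\equiv0$ locally uniformly on $U$.

Then a subsequence of $\{f_p\}$ converges meromorphically on a neighbourhood of $\psi(0)$ which depends only on $U$, $V$ and $\psi$.
\end{lem}

\begin{proof}
Multiplying by a $\kappa$-th root of a zero-free function, we choose admissible representations on $U$ with $F^{(p)}(\tilde f_p)=h_p$. Near a point of $V$ we have $\tilde f_p=v_p\tilde g_p$, where $v_p$ is holomorphic and $\tilde g_p$ tends to a representation $\tilde g$ of $f$. The identity $v_p^\kappa F^{(p)}(\tilde g_p)=h_p$ shows that the $v_p$ are locally uniformly bounded off the proper analytic set $F(\tilde g)=0$. The maximum principle, on small parallel discs whose boundaries miss this set, bounds them near the set as well. Thus the $\tilde f_p$ are locally uniformly bounded on $V$.

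The maximum principle on the translates $\psi+b$, for small $b\in\C^n$, now bounds the $\tilde f_p$ on a fixed ball about $\psi(0)$. A subsequence converges there, and its limit $\tilde f$ satisfies $F(\tilde f)=h\not\equiv0$.
\end{proof}

The last two lemmas supply the divisors needed in Lemma \ref{ext}. We say that sets $Z_p\subset\C$ \emph{shrink to} $0$ if every neighbourhood of $0$ contains $Z_p$ for all large $p$.

\begin{lem}\label{area}
Let $\mathcal K\subset\cG$ be compact, and let $g_p:2\Delta\to X$ and $Q^{(p)}:2\Delta\to\mathcal K$ be holomorphic. Suppose that $(g_p,Q^{(p)})$ is ramified outside a set $Z_p$, where the $Z_p$ have bounded cardinality and shrink to $0$. Suppose also that $g_p\to g$ uniformly near $\partial\Delta$, and that $L$ is a linear form such that $L(g)$ has no zero on $\partial\Delta$. Then, for large $p$, the number of zeros of $L(g_p)$ in $\Delta$, counting multiplicities, is bounded.
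\end{lem}

\begin{proof}
Let $\lambda_p|dz|$ be the Poincar\'e metric of curvature $-1$ on $2\Delta-Z_p$. Lemma \ref{schwarz} a), applied on the universal covering, gives $\|g_p'\|\le C\lambda_p$. The punctures are cusps, so in the sense of distributions
$$\nabla^2\log\lambda_p=\lambda_p^2-2\pi[Z_p],$$
where $[Z_p]$ is the sum of the unit masses at the points of $Z_p$. For large $p$, comparison with $2\Delta$ and with the annulus $1/4<|z|<2$ bounds $\log\lambda_p$ uniformly near $\partial\Delta$. By the equation, its gradient on $\partial\Delta$ is bounded too. Green's formula now gives $\int_\Delta\lambda_p^2=2\pi\#Z_p+O(1)$, so $\int_\Delta\|g_p'\|^2$ is bounded.

Finally apply Green's formula to $\log(|L(\tilde g_p)|/\|\tilde g_p\|)$. Its gradient on $\partial\Delta$ is bounded, and $\nabla^2\log\|\tilde g_p\|$ is a constant multiple of $\|g_p'\|^2$. The assertion follows.
\end{proof}

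In the main lemma the leading coefficients of the relations may vanish at the very point where the zeros accumulate. We omit the index $p$ from the notation.

\begin{lem}\label{key}
Fix $q\ge2t+1$, $e$ and $M$. For each $p$, let $u_1,\dots,u_q$ be holomorphic near $\overline\Delta$, and let $Z$ be the set of zeros in $\overline\Delta$ of those $u_j$ which are not identically zero. Assume that:

a) $\#Z\le M$, and $Z$ shrinks to $0$.

b) At each point of $Z$, at most $t$ of the $u_j$ have order greater than $M$, the zero function having infinite order.

c) Each pair $(I,l)$ gives a relation of the form \eqref{dep}, whose coefficients $a_\alpha$ are bounded holomorphic functions converging uniformly on $\Delta$. The limit of the coefficient of $u_l^e$ is not identically zero.

d) There is a majority $J_0$ such that, for all $i\in J_0$ and all $j$, we have $u_i\not\equiv0$ and $u_j/u_i$ converges uniformly on $\partial\Delta$.

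Then for $i\in J_0$ the number of zeros of $u_i$ in $\Delta$, counting multiplicities, is bounded.
\end{lem}

\begin{proof}
Fix $j_0\in J_0$ and let $A$ be the number of zeros of $u_{j_0}$. Suppose, after passing to a subsequence, that $A\to\infty$ and $Z\subset\{|z|<1/4\}$. The hypotheses are unchanged if all $u_j$ are divided by one zero-free function. So we may assume that $u_{j_0}$ is a Blaschke product of degree $A$. By d) and the maximum principle, all $|u_j|$ are then bounded on $\Delta$ by a constant $C_0$.

Fix a free ultrafilter on the set of indices $p$. From now on, statements are meant to hold for all $p$ in some member of the ultrafilter. Limits, and the symbols $O$ and $o$, are taken along it. Thus bounded sequences converge, and an object with finitely many possible values may be regarded as independent of $p$.

For $Y\subset Z$ put $n_j(Y)=\sum_{\xi\in Y}\ord_\xi u_j$. A \emph{cluster} is a sequence of nonempty sets $Y\subset Z$ with
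$$\operatorname{diam}Y/\operatorname{dist}(Y,Z-Y)\to0 .$$
Single points are clusters, and so is $Z$, the distance being infinite in that case. We shall prove:
\begin{equation}\label{claim}
\text{for every cluster $Y$, the indices $j$ with $n_j(Y)=o(A)$ form a majority.}
\end{equation}
This will finish the proof. Indeed, for $j\in J_0$ both $u_j/u_{j_0}$ and its reciprocal converge uniformly on $\partial\Delta$, so $n_j(Z)=A+O(1)$ by the argument principle. Since two majorities meet, this contradicts \eqref{claim} for $Y=Z$.

\medskip\noindent{\bf Step 1: Induction on $\#Y$.}
For a single point, \eqref{claim} follows from b). Let $\#Y\ge2$, choose $c\in Y$, and put $r=\operatorname{diam}Y$. Then $c\to0$ and $r\to0$. In the coordinate $\zeta=(z-c)/r$ the points of $Z-Y$ tend to infinity, while those of $Y$ tend to distinct points $b_1,\dots,b_s\in\overline\Delta$, with $s\ge2$. Let $Y^i$ consist of the points tending to $b_i$. Each $Y^i$ is a cluster with fewer points than $Y$. It suffices to find a majority $J$, with $u_j\not\equiv0$ for $j\in J$, such that
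\begin{equation}\label{vertex}
n_j(Y^i)-n_l(Y^i)=o(A)\qquad(j,l\in J,\ 1\le i\le s).
\end{equation}
For $J$ meets the majority which the induction hypothesis gives for $Y^i$. Hence $n_j(Y^i)=o(A)$ for all $j\in J$, and we sum over $i$.

\medskip\noindent{\bf Step 2: Two fields.}
Put $\eps=r/A$. Call a sequence of numbers \emph{moderate} if it is $O(\eps^{-C})$ for some $C$, and \emph{negligible} if it is $O(\eps^C)$ for every $C$. The reciprocal of a non-negligible sequence is moderate. So the moderate sequences modulo the negligible ones form a field $\mathbb K$.

Let $\cA$ be the ring of sequences of holomorphic functions on $|z|<1/2$ whose maximum modulus on each compact set is moderate. Let $\fn\subset\cA$ be the ideal of those whose maximum modulus on $|\zeta|\le T$ is negligible for each $T$. Since $r\ge\eps$, Cauchy's estimates show that $\cA$ and $\fn$ are stable under $d/dz$. For $a\in\cA-\fn$ and $T,\eta>0$ we have:

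\smallskip
(P1) For some $C$, $|a|\ge\eps^C$ on $|\zeta|\le T$ outside discs whose radii in the $\zeta$-plane have sum at most $\eta$.

(P2) The function $a$ has $o(A)$ zeros in $|\zeta|\le T$.
\smallskip

To see this, note that $|a(z_1)|\ge\eps^{C_1}$ for some $C_1$ and some points $z_1=c+O(r)$. Lemma \ref{cartan} a), applied to $a(z_1+r\,\cdot\,)/a(z_1)$, gives (P1). Jensen's formula on $|z-z_1|\le1/4$ bounds the number of zeros in (P2) by
$$O\Big(\frac{\log(1/\eps)}{\log(1/r)}\Big)=O(1+\log A)=o(A).$$

By (P1), the ideal $\fn$ is prime. Let $\mathbb L$ be the fraction field of $\cA/\fn$. A sequence which converges locally uniformly to a function $\not\equiv0$ does not belong to $\fn$, because one of its derivatives has a nonzero limit at $c$. This applies to the coefficient of $u_l^e$ in c), and to
$$\Pi(z)=\prod_{\xi\in Z}(z-\xi).$$
The operator $\cD=\Pi\,d/dz$ induces a derivation of $\mathbb L$.

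\medskip\noindent{\bf Step 3: Logarithmic derivatives.}
Call the index $j$ \emph{small} if $|u_j|\le\exp(-\eps^{-3})$ on $|z|\le1/2$. We claim that for every other index,
$$\Lambda_j:=\cD u_j/u_j\in\cA .$$
Write $u_j=C_0B\exp(-v)$, where $B$ is a Blaschke product of degree $n_j(Z)$ and $\operatorname{Re}v\ge0$ on $\Delta$. Each factor of $B$ has modulus at most $2/3$ on $|z|\le1/2$. So at some point of this disc
$$n_j(Z)\log(3/2)+\operatorname{Re}v\le\eps^{-3}+\log C_0 .$$
Hence $n_j(Z)=O(\eps^{-3})$, and Harnack's inequality gives $v'=O(\eps^{-3})$ on $|z|\le1/2$. The poles of $B'/B$ in $\Delta$ are simple and lie in $Z$, so $\Pi B'/B=O(n_j(Z))$ on $|z|\le1/2$. This proves the claim.

\medskip\noindent{\bf Step 4: Splitting the relations.}
Fix a pair $(I,l)$ with $l$ not small. Let $\cM$ be the set of exponents in \eqref{dep} which involve no small index. For $\alpha\in\cM$ put
$$\Lambda_\alpha=\sum\alpha_j\Lambda_j,\qquad w_i(\alpha)=\sum\alpha_jn_j(Y^i),$$
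the sums being over the indices which are not small. Define $\theta_{\alpha,\nu}\in\cA$ by
$$\theta_{\alpha,0}=a_\alpha,\qquad\theta_{\alpha,\nu+1}=\cD\theta_{\alpha,\nu}+\Lambda_\alpha\theta_{\alpha,\nu},$$
so that $\cD^\nu(a_\alpha u^\alpha)=\theta_{\alpha,\nu}u^\alpha$. Consider the vector space
$$\mathcal V=\Big\{\gamma\in\mathbb L^{\cM}:\ \sum_\alpha\gamma_\alpha\theta_{\alpha,\nu}=0\ \text{ for all }\nu\ge0\Big\}.$$
Applying $\cD$ to its equations shows that if $\gamma\in\mathcal V$, then $\gamma^*=(\cD\gamma_\alpha-\Lambda_\alpha\gamma_\alpha)_\alpha$ lies in $\mathcal V$.

The space $\mathcal V$ is spanned by its nonzero vectors of minimal support. Let $\gamma$ be one of them. After clearing denominators, we represent its entries by elements of $\cA$. The support of $\gamma^*$ lies in that of $\gamma$, so $\gamma^*$ is proportional to $\gamma$ by minimality. Therefore, for $\alpha,\beta$ in the support of $\gamma$,
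$$\Phi:=\gamma_\beta\cD\gamma_\alpha-\gamma_\alpha\cD\gamma_\beta-(\Lambda_\alpha-\Lambda_\beta)\gamma_\alpha\gamma_\beta\in\fn .$$

Fix $\eta>0$ with $3\eta<\min_{i\ne i'}|b_i-b_{i'}|$. By (P1) there is a circle $|\zeta-b_i|=\eta'$, with $\eta'\in[\eta,2\eta]$ depending on $p$, on which $|\Pi\gamma_\alpha\gamma_\beta|\ge\eps^C$. It encloses $Y^i$ and no other point of $Z$. The quotient $\Phi/(\Pi\gamma_\alpha\gamma_\beta)$ is negligible on this circle, and it is the logarithmic derivative of $\gamma_\alpha u^\beta/(\gamma_\beta u^\alpha)$. So the winding number of the latter function is zero. By (P2),
\begin{equation}\label{weights}
w_i(\alpha)-w_i(\beta)=o(A).
\end{equation}

Let $\alpha^0\in\cM$ be the exponent of $u_l^e$. For fixed $i$, let $\cM'$ be the set of $\alpha\in\cM$ with $w_i(\alpha)-w_i(\alpha^0)=o(A)$, and let $\cM''=\cM-\cM'$. By \eqref{weights}, $\mathcal V$ is the direct sum of its subspaces supported in $\cM'$ and in $\cM''$. Choose $\nu_0$ such that the equations with $\nu\le\nu_0$ already define $\mathcal V$. Let $\Theta$ be the matrix $(\theta_{\alpha,\nu})$ with rows $\nu\le\nu_0$ and columns $\alpha\in\cM$. Let $\Theta'$ and $\Theta''$ be its parts with columns in $\cM'$ and $\cM''$. The splitting of the kernel $\mathcal V$ is equivalent to
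\begin{equation}\label{rank}
\operatorname{rank}\Theta=\operatorname{rank}\Theta'+\operatorname{rank}\Theta''\qquad\text{over }\mathbb L .
\end{equation}

\medskip\noindent{\bf Step 5: Evaluation at one point.}
Consider $\Pi$, together with all minors not in $\fn$ of the matrices $\Theta$, for all the pairs of Step 4. These are finitely many elements of $\cA-\fn$. By (P1) there are points $z^*$ with $|z^*-c|\le r$ at which all of them have modulus at least $\eps^C$. Evaluation at $z^*$ is a ring homomorphism $\cA/\fn\to\mathbb K$, and it preserves the rank of every submatrix of each $\Theta$. So \eqref{rank} also holds for $\Theta(z^*)$ over $\mathbb K$, and the kernel of $\Theta(z^*)$ splits in the same way. Moreover $a_{\alpha^0}(z^*)\ne0$ in $\mathbb K$, since $a_{\alpha^0}\notin\fn$ is a minor of order one.

Put $\mu=\max_j|u_j(z^*)|$. All factors of $\Pi(z^*)$ have modulus at most $1$, so each has modulus at least $\eps^C$. Since $A\le1/\eps$,
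\begin{equation}\label{mu}
\mu\ge|u_{j_0}(z^*)|\ge(\eps^C/2)^A\ge\exp(-\eps^{-2}).
\end{equation}
Let $y_j\in\mathbb K$ be the class of $u_j(z^*)/\mu$, and put
$$J=\{j:y_j\ne0\}.$$
This set is nonempty. By \eqref{mu} it contains no small index.

Let $(I,l)$ be a pair with $l\in J$. Applying $\cD^\nu$ to its relation gives
$$\sum_{\alpha\in\cM}\theta_{\alpha,\nu}u^\alpha=-\cD^\nu\Big(\sum_{\alpha\notin\cM}a_\alpha u^\alpha\Big).$$
By Cauchy's estimates the right side is $O(\exp(-\eps^{-3}))$ at $z^*$. By \eqref{mu} it remains negligible after division by $\mu^e$. Thus $(y^\alpha)_{\alpha\in\cM}$ lies in the kernel of $\Theta(z^*)$. Since this kernel splits, the row $\nu=0$ yields
$$\sum_{\alpha\in\cM'}a_\alpha(z^*)\,y^\alpha=0\qquad\text{in }\mathbb K .$$
The term with $\alpha=\alpha^0$ is nonzero. So there is another $\alpha\in\cM'$ with $y^\alpha\ne0$. This exponent involves only indices in $J$, at least one of which lies in $I$, and
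$$\sum_{j\in I\cap J}\alpha_j\big(n_l(Y^i)-n_j(Y^i)\big)=w_i(\alpha^0)-w_i(\alpha)=o(A).$$
The set $J$ depends neither on $i$ nor on the pair. Lemma \ref{maj}, with $x_j=n_j(Y^i)$, now shows that $J$ is a majority and that \eqref{vertex} holds.
\end{proof}

\section{Proofs of the Theorems.}

\begin{proof}[{\bf Proofs of Theorem \ref{T2} and Theorem \ref{T3}}]
Put $d=d_0!$, and let $m$ be the largest of the integers given by Lemma \ref{picard} for $1\le t<q/2$. Let $\{f_p\}\subset\cF$, and let $z_0$ be the point provided by i). By Montel's theorem we may assume that the degrees of the $Q_j(f_p)$ do not depend on $p$ and that their coefficients converge. Raising the forms to suitable powers, we obtain holomorphic maps $Q^{(p)}:D\to\cP$ converging locally uniformly to a map $Q$ with $Q(z_0)\in\cG$. Taking powers leaves the supports unchanged and multiplies the multiplicities by bounded positive integers, so the hypotheses on the areas persist.

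Apply Lemma \ref{rel} with $Q^0=Q(z_0)$, and put
$$R(z)=\prod_IR_I(Q(z)),\qquad G=\{z\in D:Q(z)\in\cG\}.$$
Then $R\not\equiv0$. By \eqref{null}, the open set $G$ contains $\{R\ne0\}$.

\medskip\noindent{\bf Step 1: Convergence off an analytic set.}
Let $E_p$ be the reduced divisor on $D-S$ formed by the components of the $f_p^{-1}(H_j(f_p))$ to which condition ii) applies. These are all components for Theorem \ref{T2}, and those of multiplicity less than $m$ for Theorem \ref{T3}. By Lemma \ref{stoll} we may assume that $E_p$ converges to a divisor, with support $E$. Put $\Omega=G-(S\cup E)$.

Every ball relatively compact in $\Omega$ misses $E_p$ for large $p$, so $(f_p,Q^{(p)})$ is ramified on it. By Lemma \ref{schwarz} b) and a diagonal argument, we may assume that $f_p$ converges locally uniformly on $\Omega$ to a holomorphic mapping $f:\Omega\to X$.

\medskip\noindent{\bf Step 2: Crossing the analytic set.}
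Let $W=D-S$ for Theorem \ref{T2}, and $W=G-S$ for Theorem \ref{T3}. Fix $a\in W$, and let $h_p\to h\not\equiv0$ define the $E_p$ near $a$. Choose affine coordinates $(z',w)\in\C^{n-1}\times\C$ centred at $a$ with two properties: the closed polydisc of radius $3$ lies in $W$ and in the domain of the $h_p$, and $hR$ has no zero at $(0,w)$ for $0<|w|\le3$. This punctured disc then lies in $\Omega$.

Choose $z_p'\to0$ such that the disc $\{z_p'\}\times3\Delta$ misses the indeterminacy set of $f_p$, and such that no $Q_j^{(p)}(f_p)\not\equiv0$ vanishes identically on it. Almost every $z'$ has these properties, and for $n=1$ there is nothing to choose. Put
$$g_p(w)=f_p(z_p',w),\qquad g(w)=f(0,w).$$
Then $g_p\to g$ locally uniformly on $0<|w|<3$. By Hurwitz's theorem, the sets $Z_p=\{w\in2\Delta:h_p(z'_p,w)=0\}$ have bounded cardinality for large $p$ and shrink to $0$.

We claim that there are moving forms $F^{(p)}\to F$ such that $F(f)$ has no zero on $\{0\}\times\partial\Delta$, and such that $F^{(p)}(f_p)$ has a bounded number of zeros on $\{z'_p\}\times\Delta$, counting multiplicities.

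For Theorem \ref{T3}, take a fixed linear form whose hyperplane misses the real curve $g(\partial\Delta)$. Almost every hyperplane does so. Since the closed polydisc lies in $G$, Lemma \ref{area} proves the claim.

For Theorem \ref{T2}, we check the hypotheses of Lemma \ref{key} for
$$u_j(w)=Q_j^{(p)}(f_p)(z_p',w).$$
Condition a) holds because the zeros of the $u_j\not\equiv0$ in $2\Delta$ lie in $Z_p$. The functions $R_I(Q^{(p)}(z_p',w))$ tend to $R_I(Q(0,w))\not\equiv0$, so their orders on $\overline\Delta$ are bounded for large $p$. As $\tilde f_p$ has no zero on our disc, \eqref{null} gives the same bound for $\min_{j\in I}\ord_wu_j$. This is b). Condition c) follows from \eqref{dep}.

By Hurwitz's theorem, each $Q_j(f)$ is either identically zero or zero-free on $\{0\}\times\{0<|w|<2\}$. Let $J_0$ be the set of indices of the second kind. It is a majority, because this punctured disc lies in $G$. Since $g_p\to g$, condition d) holds. Lemma \ref{key} now proves the claim with $F^{(p)}=Q_j^{(p)}$, for any $j\in J_0$.

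In both cases, choose a small polydisc $U'$ about $0\in\C^{n-1}$ and a small $\eta>0$ such that the closure of
$$V=U'\times\{1-\eta<|w|<1+\eta\}$$
lies in $\Omega$ and contains no zero of $F(f)$. Put $U=U'\times(1+\eta)\Delta$. For large $p$ the function $F^{(p)}(f_p)$ has no zero in $V$, so it has the same number of zeros on all vertical discs of $U$. By the claim, its divisor on $U$ is that of a monic polynomial in $w$ of bounded degree, with coefficients holomorphic in $z'$ and all roots in $\Delta$. Every subsequence of these polynomials has a further subsequence converging to a monic polynomial.

Apply Lemma \ref{ext} with $\psi(w)=(0,w)$. It gives a neighbourhood of $a$ on which every subsequence of $\{f_p\}$ has a meromorphically convergent subsequence. Countably many such neighbourhoods cover $W$. After a diagonal argument, $\{f_p\}$ converges meromorphically on $W$.

\medskip\noindent{\bf Step 3: The remaining points.}
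Suppose that $f_p\to f$ meromorphically on an open set $W_1$, that (C) holds on a ball $U$, and that $\psi$ is an analytic disc in $U$ with boundary in $W_1$. Let $U_1$ be a smaller concentric ball containing the disc, and let $V$ be the component of $U_1\cap W_1$ containing its boundary.

Along a subsequence, the set $I$ selected in (C) is constant. Since $G$ is dense, $Q_j(f)\not\equiv0$ on $V$ for some $j\in I$. Then $Q_j^{(p)}(f_p)\not\equiv0$ for large $p$. By Lemmas \ref{stoll} and \ref{ext}, a further subsequence converges meromorphically on a neighbourhood of $\psi(0)$. This neighbourhood depends only on $U_1$, $V$ and $\psi$, so the diagonal argument is available again.

For Theorem \ref{T3} we first use this with $W_1=G-S$. A point $a\in D-(S\cup G)$ cannot satisfy $\inf_f\delta_f(a)>0$, so (C) holds near $a$. Moreover $a$ is the centre of arbitrarily small linear discs whose boundaries miss $S\cup\{R=0\}$. Hence, for both theorems, a subsequence converges meromorphically on $D-S$.

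Finally we take $W_1=D-S$ and use the discs given by iii). We obtain a subsequence which converges meromorphically on $D$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T1}}]
Let $\{f_p\}\subset\cF$, and let $z$ be the point given by condition i) of Theorem B. By \cite[Lemma 3.5]{DTT}, an upper bound for the coefficients of forms $Q_1,\dots,Q_q$ and a positive lower bound for $D(Q_1,\dots,Q_q)$ together bound their degrees. So the degrees of the $Q_j(f_p)$ are bounded. The factors of $D(Q_1(f_p),\dots,Q_q(f_p))(z)$ are therefore bounded above, and consequently each of them is bounded away from zero. Thus $\inf_p\delta_{f_p}(z)>0$ for $X=\P^N(\C)$ and $t=N$. Theorem \ref{T2}, applied to the family $\{f_p\}$ with $S=\emptyset$, gives a meromorphically convergent subsequence.
\end{proof}

\end{document}
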